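\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sm}[1]{\mathsf{#1}}
\newcommand{\still}[4]{\begin{scope}[shift={(#1,0)}]
  \draw (0,0)--(0,4);
  \draw[preaction={draw,white,line width=4pt}]
    (-.7,4) to[out=-90,in=90] (#2,3) to[out=-90,in=90] (#3,2)
            to[out=-90,in=90] (#4,1) to[out=-90,in=90] (-.7,0);
  \end{scope}}

\begin{document}
\title{A short disproof of Khovanov's conjecture over $\Z[c]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Jacobsson's theorem that Khovanov's link homology
over $\Z[c]$ is not functorial up to sign, even modulo $2$. It consists of
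one formula for the second Reidemeister move and a four-line calculation.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The Conjecture and Its History}
Khovanov \cite{K1} assigned to each link diagram a complex of
$\Z[c]$-modules, and to each movie of a link cobordism a map on homology.
He conjectured that, up to sign, the map depends only on the isotopy class
of the cobordism. For $c=0$, and isotopies that fix the boundary, this was
proved by Jacobsson \cite{J1} and by Khovanov \cite{K2}.

Over $\Z[c]$ the conjecture is false. Jacobsson \cite{J2} found a movie of
the cylinder on the two-component unlink whose map is not the identity,
even modulo $2$. Later accounts (\cite{K3}, \cite[Section 11.5]{BN}) refer
to his note for the proof. Vogel \cite{Vo} has since obtained a functor by
modifying the construction.

\subsection{What Is Done Here}
We reprove Jacobsson's result in full (Theorem \ref{main}). The movie is
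his; the simplification lies in its evaluation. The proof in \cite{J2}
tabulates the Reidemeister maps on local states, then a composite of two of
them, and then the map of the whole movie, leaving the verifications to the
reader. We need none of these tables. Of the sixteen smoothings of the
largest diagram in the movie, only two contribute. One gives the identity
and the other gives $c\,\Delta\circ m$.

Our only computational tool is equation \eqref{delta} below. It expresses
Khovanov's observation \cite{K3} that the theory over $\Z[c]$ is a twist,
by the unit $1+cX$, of the theory with $c=0$.

For integer coefficients we add an independent disproof by a different
example. It has a single crossing and uses no formula for any Reidemeister
map.

\subsection{Coefficients}
Until the end of the proof of Theorem \ref{main} the ground ring is
$\Z_2[c]$, where $\Z_2=\Z/2\Z$. This gives the stronger statement: a map
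on the homology of the unlink that equals $\pm\mathrm{id}$ over $\Z[c]$
reduces to $\mathrm{id}$ modulo $2$.

\subsection{Plan}
Section \ref{prel} recalls Khovanov's definitions and derives the formula
we need. Section \ref{examples} contains the two counterexamples.

\section{Preliminaries}\label{prel}

\subsection{The Complex}
Let $A=\Z_2[c][X]/(X^2)$, with multiplication $m$ and comultiplication
\[
\Delta(1)=1\otimes X+X\otimes 1+cX\otimes X,\qquad \Delta(X)=X\otimes X.
\]
Put $y=1+cX$. Then $y^2=1$, and for all $a\in A$
\begin{equation}\label{delta}
\Delta(a)=ya\otimes X+Xa\otimes 1.
\end{equation}

Each crossing of a diagram $D$ has a $0$-smoothing and a $1$-smoothing.
A \emph{state} is a smoothing of all crossings, with a label from $A$ on
each resulting circle. The states span the complex $C(D)$, subject to
linearity in each label. A \emph{saddle map} applies $m$ when two circles
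merge and $\Delta$ when one splits. The differential is the sum of the
saddle maps that change one $0$-smoothing into a $1$-smoothing. We shall
not need the gradings.

\subsection{The Maps of an $\Omega_2$-Move}
Let $D$ meet a disc in two vertical arcs, and let $D'$ result from pushing
one arc over the other (an $\Omega_2$-move). Let $D_{\sm E}$ be $D$ with
the two arcs replaced by a cup and a cap. Write $s$ for the saddle map
from $C(D)$ to $C(D_{\sm E})$, and also for the one in the opposite
direction.

We record the smoothings of the new crossings from top to bottom, using
$\sm I$ for the vertical smoothing and $\sm E$ for the horizontal one.
\begin{itemize}
\item The smoothing $\sm{II}$ gives $D$. We write $\sm{II}(z)$ for the
  copy of $z\in C(D)$.
\item The smoothing $\sm{EE}$ gives $D_{\sm E}$ and a small circle. We
  write $\sm{EE}(w\mid p)$ for $w\in C(D_{\sm E})$ with the label $p$ on
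  that circle.
\item The \emph{mixed} smoothings $\sm{IE}$ and $\sm{EI}$ both give
  $D_{\sm E}$. One is the $(0,0)$-smoothing and the other is the
  $(1,1)$-smoothing.
\end{itemize}
The maps in the conjecture are defined by the following splitting.

\begin{proposition}[{Khovanov \cite[Section 5.3]{K1}}]
The formula
\begin{equation}\label{f}
f(z)=\sm{II}(z)+\sm{EE}(sz\mid 1)
\end{equation}
defines an injective chain map $C(D)\to C(D')$. Let $K$ be the subcomplex
generated by the mixed states and the states $\sm{EE}(w\mid 1)$. Then $K$
is acyclic and $C(D')=f(C(D))\oplus K$.
\end{proposition}

By definition, creating the two crossings induces $f$. Removing them
induces the map $g$ with $gf=\mathrm{id}$ and $g(K)=0$. (In \cite{J2}
these are $\Psi^{inv}$ and $\Psi$.)

\begin{lemma}\label{g}
We have $g(\sm{II}(z))=z$ and $g(\sm{EE}(w\mid X))=s(yw)$.
\end{lemma}

Here $y$ multiplies the label on the cup or the label on the cap. The
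choice does not affect $s(yw)$, because the two arcs either lie on one
circle or are merged by $s$.

\begin{proof}
The first formula holds because $\sm{II}(z)\equiv f(z)$ modulo $K$. For
the second, place $yw$ in the $(0,0)$-smoothing, with $y$ on the arc from
which the small circle splits off. Its differential lies in $K$, and by
\eqref{delta} it equals
\[
\sm{II}(s(yw))+\sm{EE}(w\mid X)+\sm{EE}(Xyw\mid 1)+(\text{mixed states}).
\]
Now apply $g$.
\end{proof}

\subsection{Movies and the Conjecture}
A link cobordism in $\mathbb R^3\times[0,1]$ is presented by a
\emph{movie}: a sequence of diagrams related by planar isotopies,
Reidemeister moves and Morse modifications. The map of the movie is the
composite of the maps of its steps. The conjecture says that movies of
cobordisms isotopic relative to the boundary induce the same map on
homology, up to sign. In particular, every movie of a cobordism isotopic
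to a cylinder in this sense should induce $\pm\mathrm{id}$.

\section{The Counterexamples}\label{examples}

\subsection{The Cylinder on the Unlink}
Let $U$ consist of two circles side by side. Its complex has zero
differential, so its homology is $A\otimes A$. Take a rectangle that meets
$U$ in two vertical arcs, one from each circle. Perform four
$\Omega_2$-moves in it, always with the left arc on top
(Figure \ref{movie}):
\begin{enumerate}
\item[(i)] create the crossings $3,4$;
\item[(ii)] create the crossings $1,2$ above them;
\item[(iii)] remove the crossings $2,3$;
\item[(iv)] remove the crossings $1,4$.
\end{enumerate}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=.6]
\still{0}{-.7}{-.7}{-.7}
\still{4}{-.7}{-.7}{.7}
\still{8}{.7}{-.7}{.7}
\still{12}{.7}{.7}{.7}
\still{16}{-.7}{-.7}{-.7}
\foreach \x/\n in {1.3/i,5.3/ii,9.3/iii,13.3/iv}
  \draw[->] (\x,2) -- node[above]{\scriptsize(\n)} ++(1.2,0);
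\foreach \x/\h/\n in {4.3/1.85/3,4.3/.15/4,8.3/3.85/1,8.3/2.2/2,
                      8.3/1.8/3,8.3/.15/4,12.3/3.85/1,12.3/.15/4}
  \node at (\x,\h) {\tiny$\n$};
\end{tikzpicture}
\caption{The movie inside the rectangle. Outside it, the two arcs close
up to the left and to the right.}\label{movie}
\end{figure}

\begin{theorem}\label{main}
This movie presents a cobordism isotopic to $U\times[0,1]$ relative to the
boundary. It induces the map
\[
z\longmapsto z+c\,\Delta(m(z))
\]
on $A\otimes A$. In particular $X\otimes1\mapsto X\otimes 1+cX\otimes X$,
so Khovanov's conjecture fails over $\Z_2[c]$ and over $\Z[c]$.
\end{theorem}

\begin{proof}
Place the two circles in parallel planes in $\mathbb R^3$. Only the left
arc moves, and at each time it is a graph over its initial position.
Scaling its displacement linearly to zero gives an isotopy to the cylinder
that fixes the boundary.

Any smoothing that contains an $\sm E$ consists of one large circle and a
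small circle between each two successive $\sm E$'s. As before, we write
the label of the large circle first. The labels of the small circles
follow, from top to bottom. With $a=m(z)$, the four moves act as follows:
\begin{align*}
z\ &\overset{\text{(i)}}{\longmapsto}\ \sm{II}(z)+\sm{EE}(a\mid 1)\\
&\overset{\text{(ii)}}{\longmapsto}\ \sm{IIII}(z)+\sm{EEEE}(ya\mid 1,X,1)+N\\
&\overset{\text{(iii)}}{\longmapsto}\ \sm{II}(z)+\sm{EE}(ya\mid y)\\
&\overset{\text{(iv)}}{\longmapsto}\ z+c\,\Delta(a),
\end{align*}
where $N=\sm{EEII}(a\mid1)+\sm{IIEE}(a\mid1)+\sm{EEEE}(Xa\mid1,1,1)$.

Steps (i) and (ii) are formula \eqref{f}. In (ii), the saddle on
$\sm{EE}(a\mid1)$ splits the middle small circle off the large one, and
\eqref{delta} gives the two $\sm{EEEE}$ terms.

Steps (iii) and (iv) are Lemma \ref{g}. In (iii), $N$ is killed: its first
two terms are mixed at the crossings $2,3$, and its third has the label
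$1$ between them. In the surviving $\sm{EEEE}$ term, the saddle merges the
top and bottom small circles, giving the label $y\cdot1\cdot1=y$. In (iv),
\[
\sm{EE}(ya\mid y)=\sm{EE}(ya\mid 1)+c\,\sm{EE}(ya\mid X)
\]
is sent to $0+c\,\Delta(y^2a)=c\,\Delta(a)$.
\end{proof}

\begin{remark}
Over $\Z[c]$ the maps carry signs that depend only on the smoothings, and
Lemma \ref{g} holds up to sign with $y^{-1}=1-cX$ in place of $y$. The
same four lines then give $z\mapsto\pm z\pm c\,\Delta(m(z))$. So the
conjecture also fails when $c$ is specialized to any nonzero element of
any commutative ring.
\end{remark}

\subsection{One Crossing Suffices over the Integers}
Nothing above depends on this subsection. Let now $A=\Z[c][X]/(X^2)$, with
the same formulas for $m$ and $\Delta$. Khovanov assigns to the birth of a
circle the unit $\iota$, and to its death the counit $\epsilon$, where
$\epsilon(1)=-c$ and $\epsilon(X)=1$. His map for a first Reidemeister
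move is \emph{local}: it commutes with multiplication by $X$ at any point
outside the disc of the move.

The following argument combines the nonzero value $\epsilon(1)$ of the
sphere, on which see \cite[Section 11.5]{BN}, with the well-known fact
that $X$ changes sign across a crossing \cite[Proposition 2.5]{Vo}.

\begin{proposition}
With these birth and death maps, the conjecture fails over $\Z[c]$ for
every choice of local maps for the first Reidemeister move.
\end{proposition}

\begin{proof}
Turn a round circle over by giving a half-turn first to its right half and
then to its left half. This is a movie of two first Reidemeister moves.
Let $\varphi\colon A\to A$ be its map. Choose the direction of turning so
that the intermediate figure-eight diagram has the complex
$\Delta\colon A\to A\otimes A$. Its homology is $(A\otimes A)/\Delta(A)$.
The submodule $\Delta(A)$ is an ideal containing
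$\Delta(1-cX)=X\otimes1+1\otimes X$. So the actions of $X$ on the two
lobes are opposite on homology, and locality gives
$\varphi(X)=-X\varphi(1)$.

The turning carries the flat disc bounded by the circle to a flat disc.
Capping off the movie at either end therefore gives a standard disc, up to
isotopy relative to the boundary. The conjecture thus requires
$\varphi\iota=\pm\iota$ and $\epsilon\varphi=\pm\epsilon$. The first
equation gives $\varphi(1)=u$ and $\varphi(X)=-uX$ with $u=\pm1$. Hence
$\epsilon\varphi(1)=u\,\epsilon(1)$ and
$\epsilon\varphi(X)=-u\,\epsilon(X)$. Since $\epsilon(1)$ and
$\epsilon(X)$ are both nonzero, the second equation fails.
\end{proof}

\end{document}
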